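\documentclass{amsart}

\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{note}[theorem]{Note}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{exa}[theorem]{Example}

\numberwithin{equation}{section}

\newcommand \Q{{\mathbb Q}}
\newcommand \Z{{\mathbb Z}}
\newcommand \chr{{\mathrm {char}}}
\newcommand \Soc{{\mathrm{Soc}}}
\newcommand \T{{\mathrm{T}}}
\newcommand \core{{\mathrm{core}}}
\newcommand \supp{{\mathrm{supp}}}

\begin{document}

\title[Faithful irreducible representations beyond the socle]{Faithful irreducible representations beyond the socle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract} We give necessary and sufficient conditions for a group to have a faithful irreducible representation over a given field, under hypotheses much weaker than the existence of an essential socle. In characteristic $0$ the result covers all solvable groups, as well as all countable groups that are linear, locally finite or locally nilpotent. We also show that a countable non-amenable group with no non-trivial locally finite normal subgroup has a faithful irreducible representation over every field.
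\end{abstract}

\maketitle

\section{Introduction}

Given a group $G$ and a field $K$, we wish to decide whether $G$ acts faithfully on some irreducible $KG$-module. Irreducibility is meant in the algebraic sense, and the module may be infinite dimensional.

We write $\Soc(G)$ for the product of the minimal normal subgroups of $G$, and $\T(G)$ for the product of those that are torsion abelian. A normal subgroup is essential if it meets every non-trivial normal subgroup non-trivially. Szechtman \cite[Theorem 1.1]{Sz} proved that $G$ has a faithful irreducible representation over $K$ if $\Soc(G)$ is essential and $\T(G)$ has a subgroup $S$ with $\T(G)/S$ locally cyclic and $\core_G(S)=1$. When $\chr(K)=p>0$ he requires, in addition, that $\T(G)$ have no elements of order $p$, and that every minimal normal subgroup which is a non-abelian $p$-group and is not finitely generated have a non-trivial irreducible representation over $K$.

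Many familiar infinite groups have trivial socle, and our aim is to reach them. Let $N$ be a normal subgroup of $G$. By a \emph{$G$-subgroup} of $N$ we mean a non-trivial normal subgroup of $G$ contained in $N$. A \emph{base} of $N$ is a family of $G$-subgroups of $N$ such that every $G$-subgroup of $N$ contains one of them. We say that $N$ is \emph{countably based} if it has a finite or countable base. This property passes to $G$-subgroups. It holds if $N$ is minimal normal, and also if $N$ is countable (take the normal closures of its non-trivial elements). A field is locally finite if it is algebraic over a finite field.

A non-trivial normal subgroup $N$ of $G$ will be called \emph{admissible} (for $K$) if it is of at least one of the following types:

(a) $N$ is a minimal normal subgroup of $G$;

(b) $N$ is abelian, and is torsion in case $K$ is locally finite;

(c) $N$ is countably based and none of its $G$-subgroups is amenable;

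(d) $N$ is countably based and each of its $G$-subgroups has arbitrarily large finite subgroups whose order is non-zero in $K$;

(e) $\chr(K)=0$ and $N$ is countably based and locally polycyclic-by-finite;

(f) $\chr(K)=0$ and $N$ is not locally finite, but $N/M$ is locally finite for every $G$-subgroup $M$ of $N$.

We can now state our first main result.

\begin{theorem}\label{main} Let $G$ be a group, of any cardinality, and let $K$ be a field. Assume that:

(1) Every non-trivial normal subgroup of $G$ contains an admissible subgroup.

(2) If $\chr(K)=p>0$, then every amenable minimal normal subgroup of $G$ which is a non-abelian $p$-group and is not finitely generated has a non-trivial irreducible representation over $K$.

(3) If $\chr(K)=p>0$, then $G$ has no non-trivial abelian normal $p$-subgroup.

\noindent Then $G$ has a faithful irreducible representation over $K$ if and only if

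(4) Every torsion abelian normal subgroup $A$ of $G$ has a subgroup $S$ with $A/S$ locally cyclic and $\core_G(S)=1$.
\end{theorem}

To say that $\Soc(G)$ is essential is to say that (1) holds with type (a) alone. In that case our conditions (2), (3) and (4) follow from those of Szechtman (Note \ref{compare}), so Theorem \ref{main} contains his theorem.

Even when the socle is essential, condition (2) is weaker than its counterpart in \cite{Sz}, since it only concerns amenable subgroups. In particular, a non-abelian simple $p$-group with no non-trivial irreducible representation in characteristic $p$, whose existence is left open in \cite{Sz}, would have to be amenable.

When $G$ is countable, condition (4) is equivalent (Lemma \ref{gas}) to the following form of the condition found by Gasch\"utz \cite{G} for finite groups:

\smallskip

\emph{(5) Every finite normal subgroup of $G$ contained in $\T(G)$ is generated by a single conjugacy class of $G$.}

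\smallskip

\noindent We deduce in \S\ref{sec:classes} that (5) is necessary and sufficient, over any field of characteristic~$0$, for countable groups that are linear, solvable-by-finite, locally nilpotent, locally finite or just infinite.

Our second main result shows that non-amenability can take the place of conditions (1) and (2) altogether.

\begin{theorem}\label{main2} Let $G$ be a countable group whose largest locally finite normal subgroup $P$ has a non-amenable centralizer. Let $K$ be a field, and if $\chr(K)=p>0$ assume that $P$ has no non-trivial normal $p$-subgroup. Then $G$ has a faithful irreducible representation over $K$ if and only if (5) holds.

In particular, a countable non-amenable group with no non-trivial locally finite normal subgroup has a faithful irreducible representation over every field.
\end{theorem}

The last assertion applies to all countable torsion-free non-amenable groups. No free subgroup is needed and the field may be finite. Neither non-amenability nor countability can be omitted from the first assertion (Example \ref{sharp}).

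The same method sometimes gives a module that is faithful for the whole group algebra. Recall that a group is $C^*$-simple if its reduced $C^*$-algebra is simple.

\begin{theorem}\label{main3} Let $G$ be a non-trivial countable $C^*$-simple group. Then $KG$ is a primitive ring for every field $K$.
\end{theorem}

We do not settle the problem for all groups. In particular, we do not know whether (5) is sufficient for every countable group in characteristic $0$. By Theorem~\ref{main}, a counterexample must have a non-trivial amenable normal subgroup that contains no admissible subgroup.

\section{A review of the infinite case}\label{sec:review}

The history of the finite case is told in \cite[\S 2]{Sz}. Here we describe the work on infinite groups that is closest to ours, and indicate what we borrow from it.

In 1993 Tushev \cite{T1} gave a criterion for groups whose socle is essential and whose minimal normal subgroups are finite. The finiteness assumption was removed from the sufficient condition by Szechtman \cite{Sz}, and from the necessary condition by Szechtman and Tushev \cite{ST}. The latter paper gives a criterion for groups with essential socle, provided that the socle has no elements of order $\chr(K)$ or that the group is locally finite. The necessity of (4) in Theorem \ref{main} is due to them \cite[Theorem 1.3]{ST}; our contribution is its sufficiency.

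For groups whose socle need not be essential, criteria were obtained by Tushev \cite[Theorem 5.2]{T2} for solvable groups of finite Pr\"ufer rank over a field that is not locally finite, and by Szechtman and Tushev \cite[Theorem 1.5]{ST} for torsion solvable groups. Our way of assembling a module from the factors of an essential direct product follows \cite{T2} and \cite{Sz}.

In 2008 Bekka and de la Harpe \cite{BH} proved that a countable group has a faithful irreducible unitary representation if and only if (5) holds. This was refined by Caprace and de la Harpe \cite{CH}. Their theorem does not supply the modules we seek, as an infinite dimensional Hilbert space is never algebraically irreducible under a countable group. Lemma \ref{gas} below is, in substance, the abelian part of their argument.

A primitive group algebra gives a faithful irreducible representation of the group. Formanek \cite{Fo} proved primitivity for free products by constructing a proper one-sided ideal that is comaximal with every non-zero ideal. Alexander and Nishinaka \cite{AN} extended this by counting supports. Very recently Flores \cite{Fl} used support expansion to show that $KG$ is primitive if $G$ has Ozawa's property PHP and a non-abelian free subgroup of cardinality $|G|$. This includes the non-trivial countable linear groups with trivial amenable radical. Property PHP implies $C^*$-simplicity (see \cite[\S 3]{Fl}), so for countable groups and field coefficients Theorem \ref{main3} extends his result. It also applies to groups without free subgroups, such as the non-cyclic free Burnside groups of finite rank and large odd exponent, which are $C^*$-simple by \cite{OO}.

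Proposition \ref{key} follows the pattern of \cite{Fo, AN, Fl}, but the expansion comes from a different source. Bartholdi \cite{Ba} showed that, over the group algebra of a non-amenable group, some free module of finite rank embeds in one of smaller rank. Lemmas \ref{sets} and \ref{expand} adapt his construction so as to obtain a lower bound for supports, valid in induced modules.

\section{$G$-faithful modules}\label{sec:prelim}

Direct products are restricted. We write $\omega(M)$ for the augmentation ideal of $KM$, and $\widehat F$ for the sum of the elements of a finite subgroup $F$. As in \cite{Sz}, a module for a subgroup of $G$ is \emph{$G$-faithful} if its kernel has trivial core in $G$, and a module \emph{lies over} a module $W$ for a subgroup if its restriction to that subgroup contains a copy of $W$. We will use the following facts, which are Lemmas 4.4, 4.3, 5.3 and 6.2--6.3 of \cite{Sz}, respectively.

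\begin{lemma}\label{known} Let $G$ be a group and let $K$ be a field.

(i) If $H\leq G$, then over any irreducible $KH$-module there lies an irreducible $KG$-module.

(ii) If $G$ is the direct product of groups $G_i$ and $V_i$ is an irreducible $KG_i$-module for each $i$, then some irreducible $KG$-module lies over all $V_i$.

(iii) If $G\neq 1$, and $G$ is not a $p$-group in case $\chr(K)=p>0$, then there is a non-trivial irreducible $KG$-module.

(iv) If $K$ is locally finite, then any direct product of torsion-free abelian minimal normal subgroups of $G$ has a $G$-faithful irreducible module over $K$.
\end{lemma}

\begin{lemma}\label{comax} Let $N\unlhd G$ and let $J$ be a proper left ideal of $KN$. Suppose that $J+\omega(M)KN=KN$ for every $M$ in some base of $N$. Then $N$ has a $G$-faithful irreducible module over $K$.
\end{lemma}

\begin{proof} Let $J'$ be a maximal left ideal containing $J$. If $M$ acts trivially on $KN/J'$ then $\omega(M)KN\subseteq J'$, which is impossible for $M$ in the base.
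\end{proof}

Note that $J+\omega(M)KN=KN$ as soon as $J$ contains an element of $KM$ with non-zero augmentation.

Amenability will enter through F\o lner's criterion: a group $\Gamma$ is non-amenable if and only if there are a finite set $S\subseteq\Gamma$ and $\delta>0$ such that
\begin{equation}\label{folner}
|FS|\geq (1+\delta)|F|\quad\text{for all finite }F\subseteq\Gamma.
\end{equation}
By splitting $F$ along left cosets, we see that (\ref{folner}) then holds for the finite subsets of any group containing $\Gamma$. Every group has a largest amenable normal subgroup, its amenable radical. This contains all locally finite normal subgroups, and the corresponding quotient has trivial amenable radical.

\section{Abelian normal subgroups}\label{sec:abelian}

By a character of a torsion abelian group $A$ we mean a homomorphism $A\to\Q/\Z$. The characters form the compact Pontryagin dual $A^*$ of $A$. The torsion locally cyclic groups are, up to isomorphism, the subgroups of $\Q/\Z$. Thus (4) says that every torsion abelian normal subgroup of $G$ has a $G$-faithful character.

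Our first lemma is known (cf. \cite[Lemma 5.1]{T2} and \cite[Theorem 1.3]{ST}).

\begin{lemma}\label{torsion} Let $A$ be a torsion abelian normal subgroup of $G$ with no elements of order $\chr(K)$.

(i) If $A$ has a $G$-faithful character, then it has a $G$-faithful irreducible module over $K$.

(ii) If $G$ has a faithful irreducible module $V$ over $K$, then $A$ has a $G$-faithful character.
\end{lemma}

\begin{proof} (i) The image of the character is isomorphic to a group $B$ of roots of unity in an algebraic closure of $K$. The field $K[B]$ is the required module.

(ii) Let $0\neq v\in V$ and let $J$ be a maximal ideal of $KA$ containing the annihilator of $v$. Let $S$ be the kernel of $A\to (KA/J)^\times$, so that $A/S$ is locally cyclic. Suppose $M=\core_G(S)$ is not trivial. Then $\omega(M)V=V$, so $v\in\omega(F)V$ for a finite subgroup $F$ of $M$. Hence $\widehat Fv=0$ and $\widehat F\in J$. But $\widehat F\equiv |F|\not\equiv 0 \pmod J$, a contradiction.
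\end{proof}

The finite rank case of the next result is \cite[Lemma 5.1(i)]{T2}.

\begin{lemma}\label{torfree} If $K$ is not locally finite, then every torsion-free abelian group $A$ has a faithful irreducible module over $K$.
\end{lemma}

\begin{proof} Let $B$ be a free abelian subgroup of $A$, of rank $\kappa$, such that $A/B$ is torsion. We first find a field $E\supseteq K$ and an embedding $\lambda:B\to E^\times$ with $K[\lambda(B)]=E$.

The torsion-free rank of $K^\times$ is $|K|$. Indeed, it is infinite because $K$ contains $\Q$ or some $F_p(t)$, and the torsion subgroup of $K^\times$ is countable. So if $\kappa\leq |K|$ we may take $E=K$. If $\kappa>|K|$, let $E$ be the field of rational functions over $K$ in $\kappa$ variables. By unique factorization, $E^\times$ is the direct product of $K^\times$ and a free abelian group of rank $\kappa$, and we let $\lambda$ be an isomorphism onto the latter.

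Let $\overline E$ be an algebraic closure of $E$. As $\overline E^\times$ is divisible, $\lambda$ extends to a homomorphism $A\to\overline E^\times$. This is injective since every non-trivial subgroup of $A$ meets $B$ non-trivially. The ring $K[\lambda(A)]$ lies between $E$ and $\overline E$, so it is a field. It is therefore an irreducible $KA$-module on which $A$ acts faithfully.
\end{proof}

\begin{lemma}\label{gas} Conditions (4) and (5) are equivalent when $G$ is countable.
\end{lemma}

\begin{proof} Let $B$ be a finite normal subgroup of $G$ inside $\T(G)$. It is a completely reducible $\Z G$-module. A character of $B$ is $G$-faithful exactly when it generates the $\Z G$-module $B^*$. By \cite[Corollary 3.2]{Sz}, applied to each primary component, $B^*$ is cyclic if and only if $B$ is. Hence (5) says that every such $B$ has a $G$-faithful character, and so it follows from (4).

Assume (5) and let $A$ be a torsion abelian normal subgroup of $G$. Let $A_0$ be the product of the finite minimal normal subgroups of $G$ contained in $A$. For each of these subgroups, the characters of $A_0$ that are non-trivial on it form a closed subset of $A_0^*$. Since characters of subgroups extend, (5) shows that these sets have the finite intersection property. By compactness, $A_0$ has a $G$-faithful character. Extend it to a character $\chi$ of $A$.

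Let $M$ be a $G$-subgroup of $A$ with $M\cap A_0=1$. Then $M$ is infinite, and restriction maps $(A/A_0)^*$ onto the infinite group $M^*$. Thus the set of $\psi\in (A/A_0)^*$ such that $\chi+\psi$ vanishes on $M$ has Haar measure $0$. We may therefore choose $\psi$ so that $\chi+\psi$ vanishes on no such $M$ belonging to a fixed countable base of $A$. As $\chi+\psi$ agrees with $\chi$ on $A_0$, it is $G$-faithful.
\end{proof}

\section{Finite subgroups and finite quotients}\label{sec:finite}

In this section we deal with subgroups of types (d), (e) and (f).

\begin{lemma}\label{typed} An amenable normal subgroup $N$ of $G$ of type (d) has a $G$-faithful irreducible module over $K$.
\end{lemma}

\begin{proof} Let $M_1,M_2,\dots$ be a base of $N$. Choose finite subgroups $F_i\leq M_i$ such that $|F_i|\geq 2^{i+1}$ and $|F_i|\neq 0$ in $K$. By Lemma \ref{comax}, it is enough to see that the $\widehat F_i$ generate a proper left ideal of $KN$.

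Suppose that $1=r_1\widehat F_1+\cdots+r_k\widehat F_k$ with $r_i\in KN$, and let $D$ be the union of the finite sets $\supp(r_i)F_i$. Let $T$ be a finite subset of $N$. Each $t\in T$ is a linear combination of elements $g\widehat F_i$ with $i\leq k$ and $gF_i\subseteq TD$. For a given $i$ there are at most $|TD|/|F_i|$ such elements. Comparing dimensions, we get
$$
|T|\leq \sum_{i=1}^k |TD|/|F_i|\leq |TD|/2.
$$
As $T$ is arbitrary, this contradicts the amenability of $N$.
\end{proof}

We write $O_p(M)$ for the largest normal $p$-subgroup of a locally finite group $M$.

\begin{lemma}\label{locfin} Let $P$ be a countable locally finite normal subgroup of $G$, with $O_p(P)=1$ in case $\chr(K)=p>0$. Then every $G$-subgroup $N$ of $P$ contains an admissible subgroup.
\end{lemma}

\begin{proof} If $N$ has a finite $G$-subgroup, then it has one of type (a). We assume that all $G$-subgroups of $N$ are infinite and show that $N$ is of type (d). This is clear in characteristic $0$, so let $\chr(K)=p>0$.

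Suppose that the finite $p'$-subgroups of some $G$-subgroup $M$ of $N$ have order at most $c$. If $F\leq M$ is finite, then the order of each Sylow $q$-subgroup of $F$, $q\neq p$, divides $c!$. So a Sylow $p$-subgroup has index at most $c!$, and $[F:O_p(F)]\leq (c!)!$. Choose a finite $F_0\leq M$ for which $d=[F_0:O_p(F_0)]$ is as large as possible. For finite subgroups $F\leq F'$ of $M$ we have $O_p(F')\cap F\leq O_p(F)$, whence
$$
[F':O_p(F')]\geq [F:O_p(F')\cap F]\geq [F:O_p(F)].
$$
If $F\geq F_0$ all of these indices must equal $d$, so $O_p(F')\cap F=O_p(F)$. Thus the union of the $O_p(F)$, $F\geq F_0$, is a normal $p$-subgroup of $M$. It is trivial because $O_p(M)\leq O_p(P)=1$. Hence every finite $F\geq F_0$ has order $d$, against the fact that $M$ is infinite.
\end{proof}

\begin{lemma}\label{typee} Let $N$ be a normal subgroup of $G$ of type (e), none of whose $G$-subgroups is finitely generated. Then $N$ has a $G$-faithful irreducible module over~$K$.
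\end{lemma}

\begin{proof} Let $M_1,M_2,\dots$ be a base of $N$. We construct finitely generated subgroups $H_0\leq H_1\leq\cdots$ of $N$, proper left ideals $J_k$ of $KH_k$, and normal subgroups $R_k$ of finite index in $H_k$ acting trivially on $KH_k/J_k$. For $k\geq 1$ we require that $J_k$ contain $J_{k-1}$ as well as an element of $KM_k$ with non-zero augmentation. The union of the $J_k$ then generates a proper left ideal of $KN$, because $KN$ is a free right $KH_k$-module for all $k$, and Lemma \ref{comax} applies.

Start with $H_0=R_0=1$ and $J_0=0$, and let $k\geq 1$. All subgroups of $H_{k-1}$ are finitely generated, so there is $x\in M_k\setminus H_{k-1}$. Put $H_k=\langle H_{k-1},x\rangle$. By a theorem of Mal'cev, every subgroup of a polycyclic-by-finite group is closed in the profinite topology (see \cite[5.4.16]{Ro}; the property passes to finite extensions). Apply this to the subgroups $H_{k-1}$ and $R_{k-1}$ of $H_k$. As $[H_{k-1}:R_{k-1}]$ is finite, we obtain a normal subgroup $R_k$ of finite index in $H_k$ such that
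$$
x\notin H_{k-1}R_k,\qquad H_{k-1}\cap R_k\leq R_{k-1}.
$$

By the second relation, $U=KH_{k-1}/J_{k-1}$ is a module for $H_{k-1}R_k$ with $R_k$ acting trivially. Let $V$ be the induced $KH_k$-module. It is generated by $v=1\otimes(1+J_{k-1})$, and $R_k$ acts trivially on it. By the first relation, $x$ acts non-trivially on $V$.

Let $y$ be the sum of a transversal for $M_k\cap R_k$ in $M_k\cap H_k$. Its augmentation is non-zero since $\chr(K)=0$. The image of $y$ in $K[H_k/R_k]$ is the sum of the elements of a normal subgroup containing $xR_k$. Hence $yV$ is a submodule on which $x$ acts trivially, and so $yV\neq V$. The annihilator $J_k$ of $v+yV\in V/yV$ is proper and contains $J_{k-1}$ and $y$, as required.
\end{proof}

\begin{lemma}\label{typef} A normal subgroup $N$ of $G$ of type (f) has a $G$-faithful irreducible module over $K$.
\end{lemma}

\begin{proof} Let $S=S^{-1}$ be a finite subset of $N$ generating an infinite group, and set
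$$
a=\frac{1}{2|S|}\sum_{s\in S}s.
$$
In $\ell^1(N)$ the element $1-a$ has inverse $\sum_{k\geq 0}a^k$. Since no coefficient is negative, this has infinite support $\langle S\rangle$. Thus $1-a$ has no left inverse in $\Q N$. It has none in $KN$ either, as we see by applying a $\Q$-linear projection $K\to\Q$ to the coefficients. So $J=KN(1-a)$ is proper.

If $M$ is a $G$-subgroup of $N$, then the image $F$ of $\langle S\rangle$ in $N/M$ is finite. The image of $1-a$ is invertible in $\ell^1(F)$, and hence in the finite dimensional algebra $\Q F$. Therefore $J+\omega(M)KN=KN$, and Lemma \ref{comax} applies.
\end{proof}

\section{Expanding supports}\label{sec:expand}

Until the end of the proof of Proposition \ref{key} we fix a field $K$, a group $H$ with normal subgroups $P\leq R$, and an irreducible $KP$-module $W$. We put $C=C_H(P)$ and $\Gamma=H/R$, and we assume that
$$
H=PC\quad\text{and}\quad \Gamma\text{ is non-amenable}.
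$$
The induced module $X=KH\otimes_{KP}W$ is generated by $1\otimes w$, for any $0\neq w\in W$. It is the direct sum of the subspaces $h\otimes W$, indexed by the cosets $hP$. Since $C$ centralizes $P$, the rule $(h\otimes w)c=hc\otimes w$ makes $X$ into a $(KH,KC)$-bimodule. For $z\in KC$ we have $(1\otimes w)z=z(1\otimes w)$, so
\begin{equation}\label{sides}
Xz\subseteq IX\quad\text{whenever $I$ is an ideal of $KH$ and $z\in I\cap KC$.}
\end{equation}

For $\gamma\in\Gamma$, let $X_\gamma$ be the sum of the $h\otimes W$ with $hR=\gamma$. Then $X=\bigoplus_\gamma X_\gamma$ and $X_\gamma c=X_{\gamma\bar c}$, where $\bar c$ is the image of $c\in C$ in $\Gamma$. Given $u\in X^n$, we denote by $u_\gamma$ its component in $X_\gamma^n$, and we set
$$
\supp(u)=\{\gamma\in\Gamma\,|\,u_\gamma\neq 0\},\qquad \|u\|=|\supp(u)|.
$$
Clearly $\|u+v\|\leq\|u\|+\|v\|$. If $P=R=1$, then $X=KH$ and we recover the usual support. Homomorphisms of $KH$-modules will be written on the right.

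The first lemma plays the role of \cite[Lemma 2.1]{Ba}. We prove it by the familiar device of sampling at dyadic densities.

\begin{lemma}\label{sets} Let $S$ be a non-empty finite set and let $r=1+\lceil\log_2|S|\rceil$. There are subsets $T_1,\dots,T_m$ of $S$, not necessarily distinct, with $m\geq 1$, such that for every non-empty $U\subseteq S$ we have $|U\cap T_i|=1$ for at least $m/(8r)$ indices $i$.
\end{lemma}

\begin{proof} Choose $j$ uniformly in $\{1,\dots,r\}$, and then form a random subset $T$ by keeping each point of $S$ independently with probability $2^{-j}$. Fix $U\neq\emptyset$. With probability $1/r$ we have $j=1+\lceil\log_2|U|\rceil$, so that $1/4<|U|2^{-j}\leq 1/2$. Given this value of $j$, the probability that $|U\cap T|=1$ is
$$
|U|2^{-j}(1-2^{-j})^{|U|-1}\geq |U|2^{-j}(1-|U|2^{-j})\geq 1/8.
$$
All probabilities are rational, so $T$ is distributed as a uniformly chosen term of some finite list $T_1,\dots,T_m$.
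\end{proof}

\begin{lemma}\label{expand} There are $n\geq 1$ and $KH$-endomorphisms $b_0,b_1$ of $X^n$ such that
$$
\|ub_0+vb_1\|\geq 2(\|u\|+\|v\|),\quad u,v\in X^n.
$$
\end{lemma}

\begin{proof} Let $S_0\subseteq\Gamma$ and $\delta>0$ satisfy (\ref{folner}). Put $S=S_0^k$ and $r=1+\lceil\log_2|S|\rceil$. As $r$ grows at most linearly with $k$, we can fix $k$ so that $(1+\delta)^k\geq 48r$. Then
\begin{equation}\label{big}
|FS|\geq 48r|F|\quad\text{for all finite }F\subseteq\Gamma.
\end{equation}
Let $T_1,\dots,T_m$ be as in Lemma \ref{sets}. Since $H=PC$, each $s\in S$ has a preimage $\tilde s\in C$.

Assume first that $|K|\geq m|S|$, and choose distinct scalars $t_{i,s}\in K$ for $1\leq i\leq m$ and $s\in S$. For $w=(w^{(0)},\dots,w^{(2m-1)})\in X^{2m}$ and $t\in K$, write
$$
w(t)=\sum_{j=0}^{2m-1}t^jw^{(j)}\in X.
$$
If $w\neq 0$, then $w(t)=0$ for fewer than $2m$ values of $t$. Define a $KH$-homomorphism $\Theta:X^{2m}\to X^m$ by letting the $i$-th coordinate of $w\Theta$ be
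$$
\sum_{s\in T_i}w(t_{i,s})\,\tilde s.
$$
We claim that $\|w\Theta\|\geq 4\|w\|$.

Let $F=\supp(w)$. For $\gamma\in FS$ the set $U_\gamma=\{s\in S\,|\,\gamma s^{-1}\in F\}$ is not empty, and the $\gamma$-component of the $i$-th coordinate of $w\Theta$ is
\begin{equation}\label{comp}
\sum_{s\in T_i\cap U_\gamma}w_{\gamma s^{-1}}(t_{i,s})\,\tilde s.
\end{equation}
Call a pair $(\gamma,i)$ isolated if $\gamma\in FS$ and $|T_i\cap U_\gamma|=1$. By Lemma \ref{sets} and (\ref{big}), there are at least $|FS|m/(8r)\geq 6m|F|$ isolated pairs.

For an isolated pair, (\ref{comp}) consists of a single term $w_f(t_{i,s})\tilde s$, where $f=\gamma s^{-1}\in F$. The triple $(f,i,s)$ determines the pair. For each $f\in F$ we have $w_f\neq 0$, so $w_f(t_{i,s})=0$ for fewer than $2m$ choices of $(i,s)$. Hence (\ref{comp}) vanishes for at most $2m|F|$ isolated pairs, and is non-zero for at least $4m|F|$ of them. Each $\gamma$ occurs in at most $m$ pairs, and the claim follows.

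Now take $n=m$ and define $b_0,b_1$ by $(u,v)\Theta=ub_0+vb_1$. Since $\|(u,v)\|\geq(\|u\|+\|v\|)/2$, they have the stated property.

If $|K|<m|S|$, let $K'$ be an extension of $K$ of finite degree $e$ with $|K'|\geq m|S|$. Carry out the same construction in $K'\otimes_KX$, with scalars $t_{i,s}\in K'$. A basis of $K'$ over $K$ identifies this $KH$-module with $X^e$, preserving supports, so we may take $n=me$.
\end{proof}

Let us call an ideal $I$ of $KH$ \emph{expansive} if there are $z_1,\dots,z_t\in I\cap KC$ and $\delta>0$ such that
\begin{equation}\label{exp}
\|uz_1\|+\cdots+\|uz_t\|\geq\delta\|u\|,\quad u\in X.
\end{equation}
The same inequality then holds on $X^n$ with $\delta/n$ in place of $\delta$, as we see by looking at a coordinate of largest support.

\begin{prop}\label{key} Let $(I_i)$ be a finite or countable family of expansive ideals of $KH$. Then there is an irreducible $KH$-module $V$, lying over $W$, such that $I_iV=V$ for all $i$.
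\end{prop}

\begin{proof} Let $n,b_0,b_1$ be as in Lemma \ref{expand}. Put $Y=X^n$ and $\beta_k=b_1b_0^k$ for $k\geq 0$. Since
$$
\sum_{k=0}^q v_k\beta_k=\Big(\sum_{k=1}^q v_k\beta_{k-1}\Big)b_0+v_0b_1,
$$
induction on $q$ gives
\begin{equation}\label{beta}
\Big\|\sum_{k=0}^q v_k\beta_k\Big\|\geq\sum_{k=0}^q 2^{k+1}\|v_k\|,\quad v_0,\dots,v_q\in Y.
\end{equation}

For each $i$ choose finitely many $z_{ij}\in I_i\cap KC$ and $\delta_i>0$ such that $\sum_j\|uz_{ij}\|\geq\delta_i\|u\|$ for all $u\in Y$. There are only countably many pairs $(i,j)$, so we can assign to them pairwise distinct integers $k(i,j)\geq 0$ with $2^{k(i,j)+1}\delta_i\geq 3$. Define $KH$-endomorphisms $\theta_i$ of $Y$ by
$$
u\theta_i=\sum_j(uz_{ij})\beta_{k(i,j)},
$$
and consider the submodule $Z=\sum_iY(\theta_i-1)$. If $u_i\in Y$ are almost all zero, then (\ref{beta}) yields
$$
\Big\|\sum_iu_i(\theta_i-1)\Big\|\geq\sum_{i,j}2^{k(i,j)+1}\|u_iz_{ij}\|-\sum_i\|u_i\|\geq 2\sum_i\|u_i\|.
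$$
Thus $Z$ contains no $u$ with $\|u\|=1$, and so $Z\neq Y$.

As $Y$ is finitely generated, $Y/Z$ has an irreducible quotient $V$. By (\ref{sides}) we have $Y\theta_i\subseteq I_iY$. Since $u\equiv u\theta_i\pmod Z$ for all $u\in Y$, it follows that $I_iV=V$. Finally, one of the $n$ copies of $X$ has non-zero image in $V$. As $1\otimes W$ generates $X$, we see that $V$ lies over $W$.
\end{proof}

\begin{prop}\label{nonam} Let $H$ be a non-amenable, countably based normal subgroup of $G$. Let $P$ be the largest locally finite normal subgroup of $H$, and assume that $H=PC_H(P)$. If $P$ has a $G$-faithful irreducible module $W$ over $K$, then so does $H$.

In particular, every normal subgroup of $G$ of type (c) has a $G$-faithful irreducible module over $K$.
\end{prop}

\begin{proof} We use the above notation, with $R$ the amenable radical of $H$. Let $M$ be a $G$-subgroup of $H$ such that $M\cap P=1$. Then $M\leq C$ and $M$ is not locally finite. We claim that the ideal $\omega(M)KH$ is expansive.

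Suppose first that $M\leq R$. Choose $x_1,\dots,x_t\in M$ generating an infinite group $Q$. Right multiplication by $Q$ permutes the summands $h\otimes W$ of $X$ freely, because $Q\cap P=1$. Hence no non-zero element of $X$ is fixed by all $x_j$. On the other hand, the $x_j$ preserve each $X_\gamma$. So if $u\in X$ and $\gamma\in\supp(u)$, then $\gamma\in\supp(u(x_j-1))$ for some $j$. This gives (\ref{exp}) with $z_j=x_j-1$ and $\delta=1$.

Suppose next that $M\not\leq R$. The image of $M$ in $\Gamma$ is a non-trivial normal subgroup, and is therefore non-amenable. By (\ref{folner}), there are $x_1,\dots,x_t\in M$ and $\delta>0$ such that $\sum_j|F\bar x_j\setminus F|\geq\delta|F|$ for all finite $F\subseteq\Gamma$. If $F=\supp(u)$, then $F\bar x_j\setminus F\subseteq\supp(u(x_j-1))$. So (\ref{exp}) holds again, and the claim is proved.

Apply Proposition \ref{key} to the ideals $\omega(M)KH$, where $M$ runs through those members of a countable base of $H$ that meet $P$ trivially. Let $V$ be the resulting module and let $N$ be a $G$-subgroup of $H$. If $N\cap P\neq 1$, then this is a $G$-subgroup of $P$, so it acts non-trivially on $W$ and hence on $V$. If $N\cap P=1$, then $N$ contains one of the chosen $M$, and $\omega(M)V=V$. Thus $V$ is $G$-faithful.

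If $H$ is of type (c), then $H$ is non-amenable and $P=1$, so we may take $W=K$.
\end{proof}

\section{Existence of faithful irreducible representations}\label{sec:main}

We prove Theorem \ref{main} in a relative form, which is also needed for Theorem \ref{main2}.

\begin{theorem}\label{relative} Let $L$ be a normal subgroup of $G$ and let $K$ be a field. Assume that every $G$-subgroup of $L$ contains an admissible subgroup, and that conditions (2), (3) and (4) hold for the normal subgroups of $G$ contained in $L$. Then $L$ has a $G$-faithful irreducible module over $K$.
\end{theorem}

\begin{proof} We begin with the abelian $G$-subgroups of $L$. Let $A_1$ be maximal among the torsion abelian normal subgroups of $G$ contained in $L$. By (3), (4) and Lemma~\ref{torsion}, it has a $G$-faithful irreducible module. If $K$ is not locally finite, let $A_2$ be maximal among the torsion-free abelian normal subgroups of $G$ contained in $L$. If $K$ is locally finite, let $A_2$ be the product of the torsion-free abelian minimal normal subgroups of $G$ contained in $L$; it is the direct product of some of them. By Lemma \ref{torfree} or Lemma \ref{known}(iv), $A_2$ has a $G$-faithful irreducible module. Put $A=A_1\times A_2$.

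Every abelian $G$-subgroup $B$ of $L$ meets $A$ non-trivially. Indeed, if the torsion subgroup of $B$ is not trivial, then it meets $A_1$ non-trivially, by maximality. If $B$ is torsion-free and $K$ is not locally finite, then $B\cap A_2\neq 1$ for the same reason. If $B$ is torsion-free and $K$ is locally finite, then an admissible subgroup contained in $B$ can only be of type (a), so it lies in $A_2$.

Call a $G$-subgroup of $L$ \emph{good} if it has trivial center and a $G$-faithful irreducible module over $K$. We next show that every $G$-subgroup $M$ of $L$ with $M\cap A=1$ contains a good subgroup. By the last paragraph $M$ has no abelian $G$-subgroups. Hence all of its $G$-subgroups have trivial center, and only the module is in question.

Suppose $M$ contains a minimal normal subgroup $N$ of $G$. Then $N$ is perfect, and any non-trivial irreducible $KN$-module is $G$-faithful. By Lemma \ref{known}(iii), we may assume that $\chr(K)=p>0$ and $N$ is a $p$-group. If $N$ is non-amenable, then it is of type (c) and Proposition \ref{nonam} applies. If $N$ is finitely generated, then so is the $KN$-module $\omega(N)=\omega(N)^2$, and it has an irreducible quotient $V$, which satisfies $\omega(N)V=V$. The remaining case is covered by (2).

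Suppose now that $M$ contains no minimal normal subgroup of $G$, and let $N\leq M$ be admissible. It is not of type (a) or (b). Types (c) and (f) are covered by Proposition \ref{nonam} and Lemma \ref{typef}. If $N$ is of type (d) but not of type (c), then it has an amenable $G$-subgroup. This is again of type (d), so it is good by Lemma~\ref{typed}. Finally, let $N$ be of type (e). A finitely generated $G$-subgroup of $N$ would be polycyclic-by-finite. It would then be finite or have a non-trivial characteristic abelian subgroup, and both possibilities have been excluded. So Lemma \ref{typee} applies.

We now put these modules together. By Zorn's lemma there is a maximal family $(N_i)$ of good subgroups such that the product
$$
D=A_1\times A_2\times\prod_iN_i
$$
is direct. Every $G$-subgroup of $L$ meets $D$ non-trivially, since otherwise it would contain a good subgroup that could be added to the family. By Lemma \ref{known}(i) and (ii), there is an irreducible $KL$-module $V$ lying over a $G$-faithful irreducible module of each factor of $D$.

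Suppose, if possible, that $V$ is not $G$-faithful. Then some $G$-subgroup $M$ of $D$ acts trivially on $V$, and it must meet every factor trivially. In particular, $[M,N_i]\leq M\cap N_i=1$ for all $i$. As the $N_i$ have trivial center, $M\leq A$. Since $M\cap A_1=1$, any $1\neq x\in M$ has infinite order. Then some non-trivial power of $x$ lies in $A_2$, which contradicts $M\cap A_2=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}] Sufficiency is the case $L=G$ of Theorem \ref{relative}. By (3), no torsion abelian normal subgroup of $G$ has elements of order $\chr(K)$, so necessity follows from Lemma \ref{torsion}(ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}] Every torsion abelian normal subgroup of $G$ lies in $P$, so (3) holds. Thus (5) is necessary, by Lemmas \ref{torsion}(ii) and \ref{gas}.

Conversely, assume (5). Then (4) holds by Lemma \ref{gas}, and (2) is vacuous for subgroups of $P$. By Lemma \ref{locfin} and Theorem \ref{relative}, $P$ has a $G$-faithful irreducible module. The normal subgroup $H=PC_G(P)$ is countable and non-amenable. Its largest locally finite normal subgroup is normal in $G$, and hence equals $P$. By Proposition \ref{nonam}, $H$ has a $G$-faithful irreducible module. Let $V$ be an irreducible $KG$-module lying over it. A normal subgroup of $G$ that meets $P$ trivially lies in $C_G(P)$. Therefore $H$ is essential, and $V$ is faithful.

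If $P=1$, then $C_G(P)=G$ and $\T(G)=1$, which gives the last assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main3}] A $C^*$-simple group has trivial amenable radical. So $G$ is non-amenable and all of its non-trivial conjugacy classes are infinite. Passman \cite[Theorem 2]{Pa} showed that, for a group with the latter property, primitivity of the group algebra is preserved by field extensions. We may thus assume that $K$ is a prime field, so that $KG$ is countable.

We use \S\ref{sec:expand} with $H=G$ and $P=R=1$, so that $X=KG$. It suffices to show that every non-zero ideal $I$ of $KG$ is expansive. Indeed, Proposition \ref{key}, applied to the ideals generated by one non-zero element, then gives an irreducible module with zero annihilator.

The ideal $I$ contains an element $z=1+c_1f_1+\cdots+c_qf_q$, with $c_i\in K$ and $1\neq f_i\in G$. Choose $\varepsilon>0$ with $q\varepsilon\leq 1/2$, and let $\lambda$ be the left regular representation on $\ell^2(G)$. By a theorem of Haagerup \cite{Ha} and Kennedy \cite{Ke}, $C^*$-simplicity implies that there are $g_1,\dots,g_t\in G$ such that each of the operators
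$$
\frac1t\sum_{j=1}^t\lambda(h_{ij}),\qquad h_{ij}=g_jf_ig_j^{-1},\quad 1\leq i\leq q,
$$
has norm at most $\varepsilon$. Let $u\in KG$ have support $F$, and let $\xi\in\ell^2(G)$ be the characteristic function of $F^{-1}$. Since $\langle\lambda(h)\xi,\xi\rangle=|F\cap Fh|$, we have $\sum_j|F\cap Fh_{ij}|\leq t\varepsilon|F|$ for every $i$. Put $z_j=g_jzg_j^{-1}\in I$. The support of $uz_j$ contains $F\setminus\bigcup_iFh_{ij}$. Therefore
$$
\sum_{j=1}^t\|uz_j\|\geq t|F|-qt\varepsilon|F|\geq \frac t2\|u\|,
$$
and $I$ is expansive.
\end{proof}

\begin{note}\label{compare}{\rm Let us check that the hypotheses of \cite[Theorem 1.1]{Sz}, recalled in the Introduction, imply (1)--(4). As $\Soc(G)$ is essential, every non-trivial normal subgroup meets a product of finitely many minimal normal subgroups non-trivially, and hence contains a minimal normal subgroup. This gives (1), and shows that every $G$-subgroup of a torsion abelian normal subgroup $A$ meets $\T(G)$ non-trivially. Condition (3) follows, and (2) is obvious. For (4), restrict a $G$-faithful character of $\T(G)$ to $A\cap\T(G)$ and extend it to $A$ in any way.}
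\end{note}

\begin{exa}\label{sharp}{\rm Let $F$ be a free group of rank $2$.

Over a finite field $K$ every irreducible module for the infinite cyclic group is finite, and so is not faithful. Thus we cannot drop non-amenability from Theorem \ref{main2}, nor the torsion requirement from type (b). By Theorem \ref{main2}, however, $F\times\Z$ has a faithful irreducible representation over $K$, although its center contains no admissible subgroup.

Now let $K$ be any field and let $q\neq\chr(K)$ be a prime. Let $A$ be a free $F_q[t,t^{-1}]$-module of rank greater than $2^{\aleph_0}$ and set $G=F\times(A\rtimes\langle t\rangle)$. The largest locally finite normal subgroup of $G$ is $A$, and its centralizer contains $F$. Condition (5) holds because $G$ has no non-trivial finite normal subgroups. A $G$-faithful character $\chi$ of $A$ would give an embedding $a\mapsto(\chi(t^ia))_{i\in\Z}$ of $A$ into $(\Q/\Z)^{\Z}$, which is too small. By Lemma \ref{torsion}(ii), $G$ has no faithful irreducible representation over $K$. So countability is needed in Lemma \ref{gas} and in the first assertion of Theorem \ref{main2}.}
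\end{exa}

\section{Necessary and sufficient conditions for some classes of groups}\label{sec:classes}

\begin{prop}\label{classes} Let $G$ be a countable group and let $\chr(K)=0$. Suppose that $G$ is linear, or that $G$ is just infinite, or that the amenable radical of $G$ is locally polycyclic-by-finite or solvable-by-(locally finite). Then the following conditions are equivalent:

(i) $G$ has a faithful irreducible representation over $K$.

(ii) $G$ satisfies (5).

(iii) $G$ has a faithful topologically irreducible unitary representation.
\end{prop}

\begin{proof} Conditions (ii) and (iii) are equivalent for all countable groups by \cite[Theorem 2]{BH}. By Theorem \ref{main} and Lemma \ref{gas}, it remains to verify (1). Let $N$ be a non-trivial normal subgroup of $G$. If $N$ is not of type (c), then it has an amenable $G$-subgroup, so we may assume that $N$ lies in the amenable radical $R$ of $G$.

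If $R$ is locally polycyclic-by-finite, then $N$ is of type (e). Suppose $R$ is solvable-by-(locally finite). Then either $N$ is locally finite, or it has a non-trivial abelian normal subgroup. In the second case the Hirsch--Plotkin radical of $N$ is a locally nilpotent $G$-subgroup. Either way $N$ contains a subgroup of type (e). This also covers linear groups, since a linear group without non-abelian free subgroups is solvable-by-(locally finite) by Tits \cite{Ti}.

Finally, let $G$ be just infinite, that is, infinite with all non-trivial normal subgroups of finite index. Then $N$ is of type (e) if it is locally finite, and of type (f) otherwise.
\end{proof}

The next result places no restriction on rank, torsion or cardinality, in contrast with \cite[Theorem 5.2]{T2} and \cite[Theorem 1.5]{ST}.

\begin{prop} Let $G$ be a solvable group and let $K$ be a field that is not locally finite. Assume (3), which is automatic if $\chr(K)=0$. Then $G$ has a faithful irreducible representation over $K$ if and only if (4) holds.
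\end{prop}

\begin{proof} Every non-trivial normal subgroup of $G$ contains one of type (b), and (2) is vacuous. Now apply Theorem \ref{main}.
\end{proof}

Lastly, for countable groups we remove the hypothesis on the socle from \cite[Theorem 1.2]{ST}.

\begin{prop} Let $G$ be a countable locally finite group and let $K$ be any field. Then $G$ has a faithful irreducible representation over $K$ if and only if (5) holds and, in case $\chr(K)=p>0$, we have $O_p(G)=1$.
\end{prop}

\begin{proof} In characteristic $p$, a normal $p$-subgroup of a locally finite group acts trivially on every irreducible module \cite[Theorem 1.4]{ST}. So we may assume that $O_p(G)=1$ in this case. Then (2) and (3) are clear, and (1) holds by Lemma \ref{locfin}. The result follows from Theorem \ref{main} and Lemma \ref{gas}.
\end{proof}

\end{document}
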